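\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\kb}{\bar k}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\DFR}{\overline{\mathbf{D}}_F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\hhr}{\overline{\hh}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}

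\begin{document}

\title[Twisted flag varieties and Hecke-type algebras]{Motives of twisted flag varieties and Hecke-type algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14F43, 14M15, 20C08, 14C15}

\keywords{torsor, flag variety, oriented cohomology, motivic decomposition, Demazure algebra}

\begin{abstract}
Neshitov, Petrov, Semenov and Zainoulline described the direct summands of the $\hh$-motive of a twisted variety of Borel subgroups $E/B$ by projective modules over a Hecke-type algebra. For a generic torsor $E$ one can take the formal affine Demazure algebra.

We give a short proof of their theorem in any characteristic. In place of equivariant K\"unneth formulas, convolution on powers of $G$ and the fixed point description of $\hh_T(G/B)$, it uses the action of the Weyl group and one computation on a $\PP^1$-bundle. The dimension axiom is not needed.
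\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a split semisimple group $G$ over a field $k_0$, a Borel subgroup $B$ and a split maximal torus $T\subset B$ with Weyl group $W$. A $G$-torsor $E$ over an extension $k/k_0$ determines a form $E/B$ of the flag variety $X=G/B$. Its Chow motive modulo a prime was decomposed in \cite{PSZ}. For a more general oriented cohomology theory $\hh$, with formal group law $F$, Neshitov, Petrov, Semenov and Zainoulline \cite[Theorem~8.1]{NPSZ} obtained isomorphisms
\[
K_0(\langle [E/B]\rangle_\hh)\simeq K_0\big(\DFR^{(0)}\big),\qquad
K_0(\langle [E/B]_*\rangle_\hh)\simeq K_0\big(\DFR\big)
\]
and a matching of direct sum decompositions. The categories on the left are generated by the graded and the non-graded motive of $E/B$, and $\DFR$ is the rational algebra of push-pull operators. For generic $E$ the same holds with the formal affine Demazure algebra $\DF$ of \cite{HMSZ}, which generalizes the nil-Hecke ring of Kostant and Kumar \cite{KK86}. We give a new proof of all these statements (Theorem~\ref{thm:main}).

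The main difficulty is to make $\DF$ act on the motive. This algebra is defined by inverting certain Chern classes $x_\alpha$, which are nilpotent on $E/B$. The solution of \cite[\S\S3--6]{NPSZ} is to prove an equivariant K\"unneth formula, to construct convolution products on the equivariant cohomology of the powers of $G$, and to embed $\hh_{B\times B}(G)$ into the endomorphisms of $\hh_T(X)$. The image is then computed from the fixed point description of $\hh_T(X)$ in \cite{CZZ2}, which builds on the structure theory of $\DF$ in \cite{CZZ}. The later extension to parabolic subgroups \cite{CNZ} also relies on \cite{CZZ2}. The Hopf-theoretic method of \cite{PS} describes motives by a different algebra.

We consider instead the ring $\cD$ of self-correspondences of $\cE/B$ that are given naturally for all $G$-torsors $\cE$ over smooth bases. It is free of rank $|W|$ over a power series ring, so nothing is lost by inverting the $x_\alpha$. The group $W$ acts on $\cD$ because it acts on $\cE/T$. A computation on a $\PP^1$-bundle shows that the generators of $\DF$ then act as multiplications by push-pull correspondences, and a comparison of ranks gives $\DF\simeq\cD$ (Theorem~\ref{thm:D}). There are no braid relations to check, and the basis theorem for $\DF$ comes out as a consequence. The nilpotence needed to lift decompositions is proved by translating supports inside $E$. This replaces the axiom (Dim) of \cite{NPSZ}, which requires $\hh^m(V)=0$ for $m>\dim V$.

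No result of the papers just mentioned is used, but several ideas are borrowed. The Bott--Samelson basis and the plan of lifting idempotents along two surjections come from \cite{NPSZ}. The ring $\cD$ is a substitute for $\hh_G(X\times X)$, in the spirit of Totaro's description of characteristic classes \cite{To}, so Theorem~\ref{thm:D} is a version of \cite[Theorem~6.2]{NPSZ}. Divided differences on the cohomology of an arbitrary $G$-space, and their relation to the Weyl group action, were studied by Brion \cite[\S6]{Br97} for Chow groups and in \cite{HLS} for $K$-theory. The formulas of Lemma~\ref{lem:rankone} are relative forms of known ones; see \cite{BE90}, \cite[\S4]{CZZ2} and \cite[\S3]{PS}. For nilpotence arguments with supports see \cite{VZ}, and for Rost nilpotence of flag varieties in oriented theories in characteristic zero see \cite{GV}.

\medskip

Section~\ref{sec:coh} fixes the setting. Section~\ref{sec:pp} contains the computation on a $\PP^1$-bundle, and section~\ref{sec:nat} the isomorphism $\DF\simeq\cD$. In section~\ref{sec:rat} we pass to a splitting field. The main theorem is deduced in section~\ref{sec:main}.

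\section{Oriented cohomology of torsors}\label{sec:coh}

In this section we list our conventions and determine the natural cohomology classes of flag bundles (Lemma~\ref{lem:char}).

\medskip

Schemes are quasi-projective over $k$. Let $\hh$ be an oriented Borel--Moore homology theory \cite[Def.~5.1.3]{LM}, written cohomologically on smooth schemes, with coefficient ring $\Rr=\hh(k)$. We freely use transversal base change, the projection and projective bundle formulas, and homotopy invariance for torsors under vector bundles. For a line bundle $L$ with zero section $\sigma$, the class $c_1(L)=\sigma^*\sigma_*(1)$ is nilpotent, and $c_1(L\otimes L')=F(c_1(L),c_1(L'))$ \cite[Lemma~1.1.3]{LM}. The hypothesis of the main theorem is
\begin{itemize}
\item[(CD)] Let $V$ be smooth and projective over a smooth scheme $Z$, with a filtration by closed subschemes whose strata are locally trivial affine fibrations over $Z$. Given resolutions of singularities of the closures of the strata, their classes form an $\hh(Z)$-basis of $\hh(V)$.
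\end{itemize}

Let $\Ss=\Rr[[T^*]]_F$ be the formal group algebra \cite[\S2]{CPZ}. It has elements $x_\lambda$, $\lambda\in T^*$, with $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$, and $W$ acts by $w(x_\lambda)=x_{w\lambda}$. A basis $\lambda_1,\dots,\lambda_n$ of $T^*$ gives $\Ss=\Rr[[t_1,\dots,t_n]]$, where $t_j=x_{\lambda_j}$. As in \cite[\S6 and Lemma~7.8]{NPSZ}, we take $\Ss$ complete with respect to $\cI=(t_1,\dots,t_n)$, also for Chow groups. We write $\Ss^{(m)}$ for the series that are homogeneous of degree $m$, where $\deg t_j=1$ and $\Rr$ keeps its grading.

Fix a splitting field $\kb$ of $E$ and identify $(E/B)_{\kb}$ with $X_{\kb}$. We retain the following conventions of \cite{NPSZ}, and indicate where each is made or used there.
\begin{itemize}
\item[(Loc)] For a closed subscheme $V'\subset V$, the sequence $\hh(V')\to\hh(V)\to\hh(V\setminus V')\to0$ is exact (\S3).
\item[(Res)] The theory is also given over $\kb$, with (CD) and the same ring $\Rr$. Scalar extension $\res$ is a map of graded $\Rr$-algebras that commutes with pull-backs and push-forwards (\S4 and \S7).
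\item[(Pt)] The generic point of $E/B$ has cohomology $\Rr$ (proof of Lemma~7.1). Thus each class on $E/B$ restricts to an element of $\Rr$ on some non-empty open subset.
\item[(Reg)] For each root $\alpha$, the element $x_\alpha$ is not a zero divisor in $\Ss$ (\S6, in the definition of $\DF$).
\end{itemize}

\begin{dfn}\label{dfn:gen}
(cf.\ \cite{GMS}) The torsor $E$ is \emph{generic} if it is the generic fibre of a $G$-torsor $U\to U/G$ over $k_0$, where $U$ is an open subset of an affine space, or a retract of one. For instance, $U$ can be a group $GL_r$ or $SL_r$ containing $G$. As in \cite[Lemma~7.9]{NPSZ}, the theory is then understood to come from one over $k_0$ with (Loc) and coefficient ring $\Rr$. In particular, $\hh(E)=\varinjlim\hh(U')$, where $U'$ runs over the preimages of the non-empty open subsets of $U/G$.
\end{dfn}

From now on, torsors are right torsors over arbitrary smooth $k$-schemes. A $T$-torsor $\cT$ defines line bundles $L_\lambda$ on $\cT/T$ and the characteristic map
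\[
c\colon\Ss\to\hh(\cT/T),\qquad x_\lambda\mapsto c_1(L_\lambda).
\]
We often write $u$ for $c(u)$.

Let $\cE\to Z$ be a $G$-torsor. Filtering the unipotent radical of $B$ presents $\cE/T\to\cE/B$ as a tower of torsors under line bundles. Hence we may identify
\[
\hh(\cE/B)=\hh(\cE/T).
\]
The right action of $W$ on $\cE/T$ gives a left action on this ring. The pull-back of $L_\lambda$ along $w$ is $L_{w\lambda}$, so $c$ is $W$-equivariant. Therefore $\hh(\cE/B)$ is a left module over the twisted group algebra
\[
\Ss_W=\bigoplus_{w\in W}\Ss\,\delta_w,\qquad (u\delta_w)(u'\delta_{w'})=u\,w(u')\,\delta_{ww'}.
\]
We denote this action by $\bullet$.

Call a family of classes indexed by torsors \emph{natural} if it is compatible with pull-backs along all equivariant maps of torsors.

\begin{lem}\label{lem:char}
Every natural family $a_\cE\in\hh(\cE/B)$ equals $c(u)$ for a unique $u\in\Ss$. It has degree $m$ if and only if $u\in\Ss^{(m)}$.
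\end{lem}

\begin{proof}
First consider a natural family $b_\cT\in\hh(\cT/T)$ indexed by $T$-torsors, that is, by $n$-tuples of line bundles. Every quasi-projective scheme carries a torsor under a vector bundle with affine total space \cite[Lemme~1.5]{Jo}. On that space line bundles are globally generated. Hence $b$ is determined by its values on the tuples of bundles $\mathcal{O}(1)$ over $(\PP^r)^n$, $r\ge0$. These values form an element of
\[
\varprojlim_r\hh((\PP^r)^n)=\varprojlim_r\Rr[t_1,\dots,t_n]/(t_1^{r+1},\dots,t_n^{r+1})=\Ss,
\]
and for the family $c(u)$ this element is $u$. So both assertions hold for $T$-torsors.

Given $a$, let $b_\cT$ be the pull-back of $a_{\cT\times^TG}$ along $\cT/T\to(\cT\times^TG)/T$. A $G$-torsor $\cE$ is also a $T$-torsor over $\cE/T$, and the action map $\cE\times^TG\to\cE$ is a $G$-equivariant retraction. Thus $a_\cE=b_\cE$, which proves existence. If $a=c(u)$, then $b=c(u)$, which gives uniqueness and the assertion on degrees.
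\end{proof}

\section{Push-pull correspondences}\label{sec:pp}

In this section we express the push-pull operators through the Weyl group action (Lemma~\ref{lem:rankone}) and apply the result to correspondences.

\medskip

Let $\alpha_i$ be a simple root, $s_i$ its reflection and $P_i\supset B$ its minimal parabolic subgroup. Write $x_{\pm i}=x_{\pm\alpha_i}$ and $\delta_i=\delta_{s_i}$. For a $G$-torsor $\cE\to Z$ let $q_i\colon\cE/B\to\cE/P_i$ be the projection. Define operators on $\hh(\cE/B)$ by
\[
A_i=q_i^*q_{i*},\qquad \Delta_{-i}(a)=A_i(a)-s_i(a)A_i(1).
\]

\begin{lem}\label{lem:rankone}
For $a,b\in\hh(\cE/B)$ we have $x_{-i}\Delta_{-i}(a)=a-s_i(a)$ and
\begin{align}
x_ix_{-i}A_i(a)&=x_ia+x_{-i}s_i(a),\label{eq:pp}\\
A_i(ab)&=s_i(a)A_i(b)+\Delta_{-i}(a)b.\label{eq:leib}
\end{align}
\end{lem}

\begin{proof}
Let $V=\cE/T\times_{\cE/P_i}\cE/B=\cE\times^T(P_i/B)$, with projections $p$ to $\cE/T$ and $f$ to $\cE/B$. By base change, $A_i=p_*f^*$. The points $B$ and $s_iB$ of $P_i/B\simeq\PP^1$ give disjoint sections $\sigma_0$ and $\sigma_\infty$ of $p$. They are the zero sections of the line bundles $V\setminus\sigma_\infty=L_{-\alpha_i}$ and $V\setminus\sigma_0=L_{\alpha_i}$. So
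\[
\sigma_0^*f^*a=a,\qquad\sigma_\infty^*f^*a=s_i(a),\qquad
\sigma_0^*[\sigma_0]=x_{-i},\qquad\sigma_\infty^*[\sigma_\infty]=x_i.
\]
By (CD), the classes $1$ and $[\sigma_0]$ form a basis of $\hh(V)$ over $\hh(\cE/T)$. The coefficient of $1$ is found by applying $\sigma_\infty^*$. Hence there are $\mu,\nu\in\hh(\cE/T)$ with
\[
[\sigma_\infty]=x_i+\mu[\sigma_0],\qquad f^*a=s_i(a)+\nu[\sigma_0].
\]
Applying $\sigma_0^*$ gives $\mu x_{-i}=-x_i$ and $\nu x_{-i}=a-s_i(a)$.

The first expansion now yields $x_ix_{-i}=x_i[\sigma_0]+x_{-i}[\sigma_\infty]$. Multiplying by $f^*a$ and applying $p_*$ gives \eqref{eq:pp}. Multiplying the second expansion by $f^*b$ and applying $p_*$ gives $A_i(ab)=s_i(a)A_i(b)+\nu b$. The case $b=1$ shows that $\nu=\Delta_{-i}(a)$.
\end{proof}

Put $\cX=\cE/B$ and consider the ring of correspondences
\[
C(\cE)=\hh(\cX\times_Z\cX),\qquad \alpha\beta=pr_{13*}(pr_{12}^*\alpha\cdot pr_{23}^*\beta).
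\]
Its component of degree $m$ is $\hh^{\dim X+m}(\cX\times_Z\cX)$. We regard $\hh(\cX)$ as a subring by push-forward along the diagonal. Let $y_i$ be the class of $\cX\times_{\cE/P_i}\cX$; it has degree $-1$. By base change, all these constructions commute with pull-backs along maps of torsors.

The scheme $\cX\times_Z\cX$ equals $\cE'/B$ for the $G$-torsor $\cE'=\cE\times_Z\cX$ over the second factor. So $\Ss_W$ and the $A_i$ act on $C(\cE)$ through the first factor. Base change and the projection formula give
\[
a\beta=pr_1^*(a)\cdot\beta,\qquad y_i\beta=A_i(\beta)\qquad(a\in\hh(\cX),\ \beta\in C(\cE)).
\]
Apply Lemma~\ref{lem:rankone} to $\cE'$, taking $pr_1^*(a)$ and the class of the diagonal as the two factors in \eqref{eq:leib}. We obtain, in $C(\cE)$,
\begin{align}
x_ix_{-i}\,y_i\beta&=(x_i+x_{-i}\delta_i)\bullet\beta,\label{eq:key}\\
y_ia&=s_i(a)y_i+\Delta_{-i}(a).\label{eq:comm}
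\end{align}

For $I=(i_1,\dots,i_l)$ put $y_I=y_{i_1}\cdots y_{i_l}$. Fix a reduced word $I_w$ for each $w\in W$.

\begin{lem}\label{lem:basis}
The $y_{I_w}$ form a basis of the left $\hh(\cX)$-module $C(\cE)$.
\end{lem}

\begin{proof}
By base change, $y_I$ is the class of $\cX\times_{\cE/P_{i_1}}\cdots\times_{\cE/P_{i_l}}\cX$, mapped to $\cX\times_Z\cX$ by the two outer projections. Over the first factor, this map is the twist of the Bott--Samelson map
\[
P_{i_1}\times^B\cdots\times^BP_{i_l}/B\longrightarrow G/B
\]
by the $B$-torsor $\cE\to\cX$. For $I=I_w$ the Bott--Samelson map resolves the closure of the cell $BwB/B\simeq\mathbb{A}^{l(w)}$ \cite{De74}. Since $B$-torsors are Zariski locally trivial, (CD) applies to $pr_1$ and the twisted Bruhat cells.
\end{proof}

\section{The algebra of natural correspondences}\label{sec:nat}

In this section we identify the formal affine Demazure algebra with the ring of natural correspondences. Only the definition of this algebra is used.

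\medskip

Let $\Qq$ be the localization of $\Ss$ at the $x_\alpha$ for all roots $\alpha$. Let $\Qq_W=\bigoplus_w\Qq\,\delta_w$ be its twisted group algebra. By definition, $\DF$ is the subring of $\Qq_W$ generated by $\Ss$ and the elements
\[
Y_i=\frac1{x_{-i}}+\frac1{x_i}\delta_i.
\]
Write $Y_I=Y_{i_1}\cdots Y_{i_l}$. Let $\cD$ be the ring of natural families $d_\cE\in C(\cE)$. The $y_i$ and the elements of $\Ss$ give such families.

\begin{thm}\label{thm:D}
There is a ring isomorphism $\DF\simeq\cD$ that sends $uY_I$ to $uy_I$ for $u\in\Ss$. The $Y_{I_w}$ form a basis of the left $\Ss$-module $\DF$.
\end{thm}

\begin{proof}
Expand a natural family in the basis of Lemma~\ref{lem:basis}. The coefficients are unique, hence natural. So by Lemma~\ref{lem:char}, $\cD$ is a free left $\Ss$-module with basis $y_{I_w}$. By (Reg) it embeds in $M=\Qq\otimes_\Ss\cD$.

The actions of $\Ss_W$ on the $C(\cE)$ commute with pull-backs. Thus $\cD$ is an $\Ss_W$-module and $M$ is a $\Qq_W$-module. In $M$ we can divide \eqref{eq:key} by $x_ix_{-i}$, and we get
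\[
Y_i\bullet d=y_id\qquad\text{for all }d\in\cD.
\]

Define a $\Qq$-linear map $\phi\colon\Qq_W\to M$ by $\phi(z)=z\bullet1_\cD$. The generators of $\DF$ act on $\cD$ as left multiplications by elements of $\cD$. Hence so does every $z\in\DF$, and the multiplier must be $\phi(z)$. Therefore $\phi$ restricts to a ring homomorphism $\DF\to\cD$ with $\phi(uY_I)=uy_I$, and this homomorphism is onto. It follows that $\phi\colon\Qq_W\to M$ is a surjection of free $\Qq$-modules of the same rank $|W|$. Since $\Qq$ is commutative, $\phi$ is injective.
\end{proof}

Give the $Y_i$ degree $-1$. By Lemma~\ref{lem:char}, the families of degree $m$ correspond to $\DF^{(m)}=\bigoplus_w\Ss^{(m+l(w))}Y_{I_w}$. Evaluation at the torsor $E$ over $k$ gives a degree-preserving ring homomorphism to $C=C(E)$, namely
\begin{equation}\label{eq:gamma}
\gamma\colon\DF\to C,\qquad\sum_wu_wY_{I_w}\mapsto\sum_wc(u_w)y_{I_w}.
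\end{equation}

\section{The rational algebra}\label{sec:rat}

In this section we present $\DFR$ as a quotient of $C$ (Lemma~\ref{lem:image}) and prove the two facts about $\hh(E/B)$ that are still needed (Lemma~\ref{lem:nil}).

\medskip

Let $\fn$ and $\hhr(X)$ be the kernel and the image of $\res\colon\hh(E/B)\to\hh(X_{\kb})$. The operators $s_i$ and $\Delta_{-i}$ commute with $\res$, so they preserve $\hhr(X)$. The \emph{rational algebra of push-pull operators} is
\[
\DFR=\hhr(X)\otimes_\Ss\DF.
\]
Its product is determined by three requirements: both factors map to it by ring homomorphisms, $a\otimes z$ is the product $az$, and
\begin{equation}\label{eq:rule}
Y_ia=s_i(a)Y_i+\Delta_{-i}(a)\qquad\text{for }a\in\hhr(X).
\end{equation}
It is graded by the degrees in the two factors.

\begin{lem}\label{lem:image}
This product exists. The graded ring $\DFR$ is isomorphic to the image of $\res\colon C\to\hh(X_{\kb}\times X_{\kb})$, and the kernel of this map is $\fn C$.
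\end{lem}

\begin{proof}
The ring homomorphism $\res$ takes the basis of Lemma~\ref{lem:basis} to the corresponding basis over $\kb$. So its kernel is $\bigoplus_w\fn\,y_{I_w}=\fn C$ and its image is $\bigoplus_w\hhr(X)y_{I_w}$. By Theorem~\ref{thm:D}, the map $a\otimes z\mapsto a\res(\gamma(z))$ is a bijection from $\DFR$ onto this image. By \eqref{eq:comm}, the product of the image meets the three requirements.
\end{proof}

\begin{rem}
In \cite[Definition~7.5]{NPSZ} the product is introduced through $\hhr(X)\otimes_\Ss\Qq_W$. As the $x_\alpha$ are nilpotent in $\hhr(X)$, this has to be read as the rule \eqref{eq:rule}. The ring used in \cite[Theorem~7.6 and \S8]{NPSZ} is the image of $\res$, so it coincides with ours.
\end{rem}

\begin{lem}\label{lem:nil}
\textup{(a)} The ideal $\fn$ is nilpotent.

\textup{(b)} If $E$ is generic, then $t_1,\dots,t_n$ generate the $\Rr$-algebra $\hh(E/B)$.
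\end{lem}

\begin{proof}
By (Loc) and homotopy invariance, the complement of the zero section in a line bundle $L$ over a smooth scheme $V$ has cohomology $\hh(V)/(c_1(L))$. The scheme $E$ is the fibre product over $E/T$ of these complements for $L_{\lambda_1},\dots,L_{\lambda_n}$. This gives the standard formula (cf.\ \cite[Prop.~5.1]{GZ})
\begin{equation}\label{eq:E}
\hh(E)=\hh(E/B)\,/\,\cI\hh(E/B).
\end{equation}
The ideal $\cI\hh(E/B)$ is nilpotent, being generated by finitely many nilpotent elements.

(b) In the notation of Definition~\ref{dfn:gen}, the maps $\Rr\to\hh(U)\to\hh(U')$ are onto by homotopy invariance and (Loc). So $\Rr\to\hh(E)$ is onto, and $\hh(E/B)=\Rr\cdot1+\cI\hh(E/B)$. Iterating this equality proves (b).

(a) If $k$ is finite, then $E$ is trivial by Lang's theorem \cite{La}, and $\fn=0$ by (CD). Let $k$ be infinite and put $d=\dim G$. By (Pt), a class in $\fn$ equals a constant on a non-empty open subset of $E/B$. This subset has a $\kb$-point, since $X$ is rational, so the constant is zero. In view of \eqref{eq:E}, it suffices to prove the following: if $a_0,\dots,a_d\in\hh(E)$ vanish outside closed subsets $V_0,\dots,V_d\subsetneq E$ respectively, then $a_0\cdots a_d=0$.

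The big cell $O\subset G$ contains $1$ and is isomorphic to an open subset of an affine space. So $pr^*\colon\hh(E)\to\hh(E\times O)$ is onto. The pull-back of $a\in\hh(E)$ along the action map $E\times O\to E$ is therefore $pr^*(a')$ for some $a'$. Restricting to $E\times\{1\}$ gives $a'=a$. Restricting to $E\times\{g\}$ then shows that every $g\in O(k)$ acts trivially on $\hh(E)$ (cf.\ \cite[\S4]{PS}).

Thus $V_j$ may be replaced by $V_jg^{-1}$. For a geometric point $e$ of $E$, the condition $eg\notin V_j$ defines a non-empty open subset of $G$ over the algebraic closure, and $O(k)$ is dense in $G$. So we can arrange, successively, that $V_j$ contains no irreducible component of $V_0\cap\dots\cap V_{j-1}$. Then $V_0\cap\dots\cap V_d=\emptyset$.

By (Loc), $a_j$ is a push-forward from $V_j$. Hence the external product $a_0\times\dots\times a_d$ is a push-forward from $V_0\times\dots\times V_d$, and it vanishes on the complement of that set. The complement contains the diagonal of $E^{d+1}$, so $a_0\cdots a_d=0$.
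\end{proof}

\section{Motivic decompositions and examples}\label{sec:main}

It remains to lift idempotents. For a ring $\Lambda$, let $\mathcal{P}(\Lambda)$ be the monoid of isomorphism classes of finitely generated projective right $\Lambda$-modules. The next lemma is standard (cf.\ \cite[Ch.~II, Lemma~2.2]{Wei}).

\begin{lem}\label{lem:lift}
Let $J=J_1\supseteq J_2\supseteq\cdots$ be two-sided ideals of $\Lambda$ with $J^r\subseteq J_r$ and $\Lambda=\varprojlim\Lambda/J_r$. Then $\mathcal{P}(\Lambda)\to\mathcal{P}(\Lambda/J)$ is an isomorphism.
\end{lem}

\begin{proof}
Idempotents lift modulo nilpotent ideals. So an idempotent matrix over $\Lambda/J$ lifts successively to all $\Lambda/J_r$, and hence to $\Lambda$. This proves surjectivity.

By the geometric series, $1+J$ consists of units, so Nakayama's lemma applies to $J$. An isomorphism $P/PJ\to P'/P'J$ therefore lifts to a surjection $P\to P'$. This surjection splits, so its kernel $K$ is finitely generated and $K=KJ$. Hence $K=0$.
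\end{proof}

Let $[E/B]$ and $[E/B]_*$ be the graded and the non-graded $\hh$-motive of $E/B$. After transposing correspondences, their endomorphism rings are $C^{(0)}$ and $C$. For a motive $N$, the pseudo-abelian category $\langle N\rangle_\hh$ consists of the direct summands of the $N^{\oplus r}$. As usual (see \cite[\S4]{CNZ}), two direct sum decompositions are identified if their summands are termwise isomorphic, that is, if they differ by an automorphism.

\begin{thm}\label{thm:main}
Let $E$ be a torsor over $k\supseteq k_0$ under a split semisimple $k_0$-group $G$, and let $\hh$ be a theory as in section~\ref{sec:coh} satisfying \textup{(CD)}.
\begin{itemize}
\item[(i)] We have
\[
K_0(\langle[E/B]\rangle_\hh)\simeq K_0\big(\DFR^{(0)}\big)\quad\text{and}\quad
K_0(\langle[E/B]_*\rangle_\hh)\simeq K_0\big(\DFR\big).
\]
\item[(ii)] Direct sum decompositions of $[E/B]$ correspond bijectively to those of $\DFR^{(0)}$ as a module over itself. If two summands differ by a Tate twist, their modules become isomorphic after extension of scalars to $\DFR$.
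\item[(iii)] For generic $E$, statements \textup{(i)} and \textup{(ii)} also hold with $\DF$ in place of $\DFR$.
\end{itemize}
\end{thm}

\begin{proof}
We first check that Lemma~\ref{lem:lift} applies to the maps
\[
C\to\DFR,\qquad C^{(0)}\to\DFR^{(0)}
\]
and, for generic $E$, to the maps
\[
\DF\to C,\qquad\DF^{(0)}\to C^{(0)}.
\]
Note that if $\fa$ is an ideal of a subring of $\Lambda$ and $J=\fa\Lambda$ is two-sided, then $J^{r+1}=\fa J^r$, and so $J^r=\fa^r\Lambda$. By Lemmas~\ref{lem:image} and~\ref{lem:nil}(a), the first two maps are therefore surjections with nilpotent kernels.

For generic $E$ the other two maps are onto by \eqref{eq:gamma} and Lemma~\ref{lem:nil}(b). The kernel of $\gamma$ is $J=\fa\DF$, where $\fa=\ker c$, so $J^r=\bigoplus_w\fa^rY_{I_w}$. The ideal $\fa$ contains a power of $\cI$. It is contained in $\cI$, because the restriction of $c(u)$ to a rational point of $X_{\kb}$ is the constant term of $u$. Hence $\Ss$ is $\fa$-adically complete and $\DF=\varprojlim\DF/J^r$. Each $\Ss^{(m)}$ is closed in $\Ss$, so $\DF^{(0)}$ is complete with respect to the ideals $J^r\cap\DF^{(0)}$. Thus all four maps induce isomorphisms of the monoids $\mathcal{P}$.

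For a motive $N$, the category $\langle N\rangle_\hh$ is equivalent to that of finitely generated projective right $\End(N)$-modules. Indeed, both are idempotent completions of the category of matrices over $\End(N)$. Passing to the group completions of our monoids gives the isomorphisms of Grothendieck groups in (i) and (iii).

A decomposition of $[E/B]$ is an expression of the class of $C^{(0)}$ as a sum in $\mathcal{P}(C^{(0)})$. Our isomorphisms preserve the class of the free module of rank one, so they match the decompositions in (ii) and (iii).

Finally, let two summands differ by a Tate twist. They are isomorphic as non-graded motives, so their classes in $\mathcal{P}(C^{(0)})$ have the same image in $\mathcal{P}(C)$. Our isomorphisms commute with extension of scalars from the degree zero subrings. Hence the corresponding classes in $\mathcal{P}(\DFR)$ are equal, and for generic $E$ so are those in $\mathcal{P}(\DF)$.
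\end{proof}

\begin{ex}
Take $G=PGL_2$ and $\hh=CH$. Then $x_1Y_1=\delta_1-1$, so
\[
\DF^{(0)}=\Z\oplus\Z\,x_1Y_1=\Z[W].
\]
This ring has no idempotents other than $0$ and $1$. We recover the indecomposability of the motive of the generic conic (cf.\ \cite[\S8]{NPSZ}).

The example also shows why (iii) needs the convention of Definition~\ref{dfn:gen} that the theory comes from $k_0$. The theory $V\mapsto CH(V_{\kb})$ over $k$ satisfies (CD) and (Dim) and has the same algebra $\DF$, but in it the motive of the generic conic decomposes.
\end{ex}

\end{document}
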